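# A short proof of global well-posedness for the compressible Navier–Stokes system with potential temperature transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Zhai, Li and Zhou on small global solutions in critical Besov spaces, in every dimension $n\ge2$. Existence follows from an energy estimate in logarithmic variables, applied directly to a Fourier truncation. Uniqueness follows from one $L^2$ identity for the difference of the two flows. No local well-posedness theorem is used.

## 1. The theorem, earlier proofs, and what is new

Let $n\ge2$, $\gamma>1$, $\mu>0$ and $\mu'=\lambda+\mu\ge0$. This includes the physical range $n\lambda+2\mu>0$. Put $D_t=\partial_t+u\cdot\nabla$ and $\mathcal A=\mu\Delta+\mu'\nabla\operatorname{div}$. In terms of the density $\rho=1+a>0$, the velocity $u$ and the pressure $P=A(\rho\theta)^\gamma=1+b$, the system on $\mathbb R^n$ is

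$$
D_t\rho+\rho\operatorname{div}u=0,\qquad D_tP+\gamma P\operatorname{div}u=0,\qquad D_tu=\rho^{-1}(\mathcal Au-\nabla P).\tag{1}
$$

Throughout, $s=n/2$, $\|\cdot\|$ is the $L^2$ norm, and $(\nabla u)_{ik}=\partial_ku^i$. We write $f_j=\Delta_jf$, $j\in\mathbb Z$, for the homogeneous Littlewood–Paley blocks, with spectrum in $\{\frac34\le2^{-j}|\xi|\le\frac83\}$. Let $B^\sigma=\dot B^\sigma_{2,1}$ and $X=B^{s-1}\cap B^s$, and set

$$
\|f\|_\sigma=\sum_j2^{j\sigma}\|f_j\|,\qquad \|f\|_X=\|f\|_{s-1}+\|f\|_s,\qquad \|f\|_Y=\sum_j2^{j(s-1)}\min(4^j,2^j)\|f_j\|.
$$

The norms of $\widetilde L^\infty B^\sigma$ and $\widetilde L^\infty X$ are obtained by replacing $\|f_j\|$ with $\sup_{t\ge0}\|f_j(t)\|$.

**Theorem.** *There are $c_0,C>0$ with the following property. Let $a_0,b_0\in X$ and $u_0\in B^{s-1}$ satisfy*
$$\varepsilon:=\|(a_0,b_0)\|_X+\|u_0\|_{s-1}\le c_0.$$
*Then (1) has a global solution with these data such that $a,b\in C_b(\mathbb R_+;X)$, $u\in C_b(\mathbb R_+;B^{s-1})$ and*

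$$
\|(a,b)\|_{\widetilde L^\infty X}+\|u\|_{\widetilde L^\infty B^{s-1}}+\int_0^\infty\big(\|u\|_{s+1}+\|b\|_Y\big)\,dt\le C\varepsilon.\tag{2}
$$

*For every $T>0$, it is the only solution with these data, small or not, in the class*

$$
a,b\in C([0,T];X),\qquad u\in C([0,T];B^{s-1})\cap L^1(0,T;B^{s+1}).\tag{3}
$$

If $f=f^\ell+f^h$ is split at any fixed frequency, then
$$\|f\|_X\approx\|f^\ell\|_{s-1}+\|f^h\|_s,\qquad \|f\|_Y\approx\|f^\ell\|_{s+1}+\|f^h\|_s.$$
So this is the full statement of [11, Theorem 1.3], where $\mu=\mu'=1$.

### Earlier proofs

The barotropic case is due to Danchin [3]. Hao and Li [7] treated a related two-phase model with an undamped mode.

The theorem above is due to Zhai, Li and Zhou [11]. They estimate five quantities separately:

- the solenoidal part of the velocity;
- the low frequencies of $\gamma a-b$;
- the low frequencies of the acoustic variables;
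- the high frequencies of $a$;
- the high frequencies of the acoustic variables, through a nonlocal effective velocity and a large frequency threshold.

Li, Ni and Wang [9, Theorem 1.2] recently gave another proof, also using $\gamma a-b$, and added decay rates and a low Mach number limit.

Both papers state local existence and uniqueness without proof, referring to barotropic methods. In that theory, uniqueness for $n=2$ is an endpoint problem. It is handled by logarithmic interpolation and Osgood's lemma [4], or by Besov maximal regularity in Lagrangian coordinates [5].

### What is new

The contribution is the proof, which is simpler in three ways.

1. **One estimate in one space.** In logarithmic variables, the two scalar equations have no nonlinearity except convection. We estimate a single vector in $B^{s-1}$, with a single remainder. There is no Helmholtz projection, nonlocal change of unknown, or threshold to tune. The Besov composition theorem is replaced by a power series.
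2. **No local theory.** The estimate is proved for an ordinary differential equation, whose solutions converge to the global solution.
3. **Uniqueness without Besov estimates.** One $L^2$ identity covers all $n\ge2$, with no smallness and no additional time regularity.

Several ingredients are borrowed. The energy in §3 is essentially Danchin's [3]. It can be read as the linearization of the physical energy plus the Bresch–Desjardins entropy [2]. The truncation is Friedrichs' method, and Lemma 1 is textbook material [1].

Comparing solutions in $L^2$ along particle paths goes back to Hoff [8]; see also Danchin, Fanelli and Paicu [6]. Testing with the velocity difference, as is usual, calls for an extra bound such as $\sqrt t\,\nabla u\in L^2_tL^\infty_x$. We test with its time integral instead, which is Ladyzhenskaya's classical device for wave equations. Then $\nabla u\in L^1_tL^\infty_x$ suffices. I have not seen this use of it elsewhere.

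Beyond basic real analysis and ODE theory, we quote only Bernstein's inequalities and the Aubin–Lions–Simon lemma.

## 2. Two standard inequalities

Bernstein's inequalities [1, Lemma 2.1] give

$$
\|\nabla f_j\|\approx2^j\|f_j\|,\quad \|f_j\|_{L^n}\lesssim2^{j(s-1)}\|f_j\|,\quad \|f_j\|_{L^\infty}\lesssim2^{js}\|f_j\|,\quad \|f_j\|\lesssim2^{js}\|f\|_{L^1}.
$$

Hence $B^{s-1}\subset L^n$, $B^s\subset C_0$ and $\|f\|_X\approx\|(f,\nabla f)\|_{s-1}$. By Cauchy–Schwarz, $\|f\|_s^2\le\|f\|_{s-1}\|f\|_{s+1}$.

**Lemma 1.** *For $f\in B^s$ and $g\in B^{s-1}$,*

$$\|fg\|_{s-1}\lesssim\|f\|_s\|g\|_{s-1},\tag{4}$$

*and the same holds for the $\widetilde L^\infty$ norms. For $u,g\in L^2$ with finitely many nonzero blocks,*

$$\sum_j2^{j(s-1)}\big\|[\Delta_j,u\cdot\nabla]g\big\|\lesssim\|u\|_{s+1}\|g\|_{s-1}.\tag{5}$$

*Proof.* The norms are $\ell^1$ sums, so it suffices to treat one pair of blocks $(f_k,g_l)$ or $(u_k,g_l)$.

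If $k\le l-3$, only indices with $|j-l|\le2$ contribute. For (4), use $\|f_kg_l\|\lesssim2^{ks}\|f_k\|\|g_l\|$. For (5), let $K_j$ be the kernel of $\Delta_j$. The commutator equals
$$\int K_j(z)\big(u_k(x-z)-u_k(x)\big)\cdot\nabla g_l(x-z)\,dz,$$
whose $L^2$ norm is $\lesssim2^{-j}\|\nabla u_k\|_{L^\infty}\|\nabla g_l\|\lesssim2^{k(s+1)}\|u_k\|\|g_l\|$.

If $k>l-3$, only $j\le k+4$ contribute. Since $s\ge1$,
$$\|\Delta_j(f_kg_l)\|\lesssim2^{s\min(j,l)}\|f_k\|\|g_l\|\le2^j2^{l(s-1)}\|f_k\|\|g_l\|.$$
Now (4) follows from $\sum_{j\le k+4}2^{js}\lesssim2^{ks}$. In (5), each of the two terms of the commutator contributes $\lesssim2^{ks}2^{ls}\|u_k\|\|g_l\|$, by (4) and by the bound on $\|u_k\|_{L^\infty}$ respectively. This suffices because $2^l\lesssim2^k$.

Taking suprema in time before summing gives the $\widetilde L^\infty$ version of (4). ∎

By (4) and the Leibniz rule, $X$ and $\widetilde L^\infty X$ are Banach algebras. Summing power series, we obtain in either norm

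$$
\|e^f-1\|_X\lesssim\|f\|_X\ \text{ on bounded sets},\qquad \|\log(1+f)\|_X\lesssim\|f\|_X\ \text{ for small }f.\tag{6}
$$

Next apply (4) to each $f\nabla g_j$, putting $\nabla g_j$ in $B^s$ if $j\le0$ and in $B^{s-1}$ if $j>0$. For $f,g\in X$ this gives

$$\|f\nabla g\|_{s-1}\lesssim\|f\|_X\|g\|_Y.\tag{7}$$

## 3. Existence

We may assume $\varepsilon>0$. Set
$$q=\gamma^{-1}\log P,\qquad \eta=q-\log\rho.$$
Up to a constant, $\eta$ is $\log\theta$. System (1) becomes

$$
D_tu=\mathcal Au-\gamma\nabla q+F,\qquad D_tq=-\operatorname{div}u,\qquad D_t\eta=0,\tag{8}
$$

where
$$F=(e^{\eta-q}-1)\mathcal Au-\gamma\big(e^{\eta+(\gamma-1)q}-1\big)\nabla q.$$
By (6), $\|(q_0,\eta_0)\|_X\lesssim\varepsilon$.

### Step 1. Truncation

Let $\Pi=\Pi_N$ be the Fourier projection onto $\{1/N\le|\xi|\le N\}$. It commutes with derivatives and with $\Delta_j$, and it does not increase $\|\cdot\|_\sigma$.

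Apply $\Pi$ to the data, to the convection terms and to $F$ in (8). On $\Pi L^2$, the $L^2$ norm controls the $L^2$ and $L^\infty$ norms of all derivatives. We therefore obtain an ODE in $\Pi L^2$ whose vector field is Lipschitz on bounded sets. Its solution exists as long as its $L^2$ norm stays bounded.

For this solution put
$$U=(u,q,\nabla q,\eta,\nabla\eta),\qquad \mathcal D=\|u\|_{s+1}+\|q\|_Y.$$
Differentiating the two scalar equations gives $\partial_tU+\Pi(u\cdot\nabla U)=LU+\Pi R$, where

$$
\begin{aligned}
LU&=(\mathcal Au-\gamma\nabla q,\ -\operatorname{div}u,\ -\nabla\operatorname{div}u,\ 0,\ 0),\\
R&=(F,\ 0,\ -(\nabla u)^T\nabla q,\ 0,\ -(\nabla u)^T\nabla\eta).
\end{aligned}
$$

Applying $\Delta_j$, we get

$$
\partial_tU_j+\Pi\big(u\cdot\nabla+\tfrac12\operatorname{div}u\big)U_j=LU_j+\Pi G_j,\tag{9}
$$

with $G_j=R_j-[\Delta_j,u\cdot\nabla]U+\frac12(\operatorname{div}u)U_j$. Whenever $\|U\|_{s-1}\le1$, inequalities (4)–(7) and $\|\operatorname{div}u\|_{L^\infty}\lesssim\|u\|_{s+1}$ give

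$$\sum_j2^{j(s-1)}\|G_j\|\lesssim\|U\|_{s-1}\,\mathcal D.\tag{10}$$

Here and below, constants are independent of $N$.

### Step 2. The energy estimate

We claim that

$$
\sup_{[0,t]}\|U_j\|+\int_0^t\Big(4^j\|u_j\|+\min(4^j,2^j)\|q_j\|\Big)\lesssim\alpha_j:=\|U_j(0)\|+\int_0^t\|G_j\|.\tag{11}
$$

We use the following fact. If $y,h,\kappa\ge0$ and $\frac12(y^2)'+\kappa y^2\le hy$, then $y(t)+\kappa\int_0^ty\le y(0)+\int_0^th$. To see this, divide by $\sqrt{y^2+\delta}$, integrate, and let $\delta\to0$.

The operator $\Pi(u\cdot\nabla+\frac12\operatorname{div}u)$ is skew-symmetric on $\Pi L^2$ and acts componentwise. It therefore drops out of the $L^2$ energy identity for any constant linear combination of the components of $U_j$.

Put $\nu=\mu+\mu'$, $w_j=u_j+\nu\nabla q_j$ and

$$e_j^2=\|u_j\|^2+\|w_j\|^2+2\gamma\|q_j\|^2\approx\|(u_j,q_j,\nabla q_j)\|^2.$$

The operator $\mathcal A-\nu\nabla\operatorname{div}=\mu(\Delta-\nabla\operatorname{div})$ is nonpositive, and its range is orthogonal to gradients. So the three contributions of $L$ to $\frac12(e_j^2)'$ are

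$$
\begin{aligned}
\langle\mathcal Au_j-\gamma\nabla q_j,\,u_j\rangle&\le-\mu\|\nabla u_j\|^2-\gamma\langle\nabla q_j,u_j\rangle,\\
\langle\mu(\Delta-\nabla\operatorname{div})u_j-\gamma\nabla q_j,\,w_j\rangle&\le-\gamma\nu\|\nabla q_j\|^2-\gamma\langle\nabla q_j,u_j\rangle,\\
2\gamma\langle-\operatorname{div}u_j,\,q_j\rangle&=2\gamma\langle\nabla q_j,u_j\rangle.
\end{aligned}
$$

The cross terms cancel. Since $\|\nabla u_j\|^2+\|\nabla q_j\|^2\gtrsim\min(4^j,1)e_j^2$, we get
$$\tfrac12(e_j^2)'+c\min(4^j,1)e_j^2\le C\|G_j\|e_j,$$
and hence

$$e_j(t)+\min(4^j,1)\int_0^te_j\lesssim\alpha_j.\tag{12}$$

The last two components of (9) give $\|(\eta_j,\nabla\eta_j)(t)\|\le\alpha_j$ in the same way. This proves all of (11) except the bound on $4^j\int_0^t\|u_j\|$ for $j>0$. For that, use the first component of (9) alone, followed by (12):

$$4^j\int_0^t\|u_j\|\lesssim\alpha_j+\int_0^t\|\nabla q_j\|\lesssim\alpha_j+\int_0^te_j\lesssim\alpha_j.$$

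This proves (11). Now define

$$E(t)=\sum_j2^{j(s-1)}\sup_{[0,t]}\|U_j\|+\int_0^t\mathcal D.$$

The sum is finite, so $E$ is continuous. By (10) and (11), there is $C_1\ge1$ such that $E(0)\le C_1\varepsilon$ and
$$E(t)\le C_1\varepsilon+C_1E(t)^2\quad\text{as long as }E(t)\le1.$$
If $4C_1^2c_0<1$, then $E$ can never equal $2C_1\varepsilon$. Thus the ODE solution is global, and

$$E(\infty)\le2C_1\varepsilon.\tag{13}$$

### Step 3. The limit $N\to\infty$

Write $V^N=(u^N,q^N,\eta^N)$ for the truncated solutions. By (13) and interpolation, $u^N$ is bounded in $L^2(\mathbb R_+;B^s)$. By (4), (6) and (7), on each interval $(0,T)$:

- the nonlinear terms and $\partial_tu^N$ are bounded in $L^1B^{s-1}$;
- $\partial_t(q^N,\eta^N)$ is bounded in $L^2B^{s-1}$.

The Aubin–Lions–Simon lemma [10, Corollary 4] says the following on $(0,T)$ times a ball. A sequence bounded in $L^2H^1$, with time derivatives bounded in $L^1L^2$, is precompact in $L^2L^2$. A sequence bounded in $L^\infty H^1$, with time derivatives bounded in $L^2L^2$, is precompact in $C([0,T];L^2)$.

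Since $B^{s-1}\subset L^n\subset L^2_{\rm loc}$, a diagonal subsequence satisfies, for every $T$,

$$u^N\to u\ \text{ in }L^2(0,T;L^2_{\rm loc}),\qquad(q^N,\eta^N)\to(q,\eta)\ \text{ in }C([0,T];L^2_{\rm loc}).$$

Put $V=(u,q,\eta)$. Along a further subsequence, for almost every $t$, $V^N(t)\to V(t)$ in $L^2_{\rm loc}$ and hence weakly in $L^n$. The blocks and their gradients then converge pointwise. By Fatou's lemma, $V$ satisfies (13) with essential suprema.

We pass to the limit against test functions $\chi(t)\varphi(x)$, with $\chi\in C_c^\infty([0,\infty))$ and $\varphi\in C_c^\infty(\mathbb R^n)$.

- The projection disappears, because $B^{s-1}\subset\dot H^{s-1}$ and $\Pi_N\varphi\to\varphi$ in $\dot H^{1-s}$. The latter holds since $s-1<n/2$.
- The term $u^N\cdot\nabla V^N$ is the product of a strongly and a weakly convergent sequence in $L^2_{\rm loc}$.
- Each term of $F^N$ has the form $k^Nh^N$. Here $k^N\to k$ in $C([0,T];L^2_{\rm loc})$, because $q^N,\eta^N$ are uniformly bounded. The factor $h^N$ is $\mathcal Au^N$ or $\nabla q^N$. It is bounded in $L^1(0,T;L^2_{\rm loc})$ and converges against smooth test functions to some $h$ in that space. Take a smooth $k'$ arbitrarily close to $k$. Convergence follows from
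$$k^Nh^N-kh=(k^N-k')h^N+k'(h^N-h)+(k'-k)h.$$

So $V$ solves (8) with the given data. The equations give $\partial_tV\in L^1(0,T;B^{s-1})$, so each block $V_j$ is continuous in time with values in $L^2$. By (13), the Littlewood–Paley series converge uniformly in time. Hence $u\in C_b(\mathbb R_+;B^{s-1})$ and $q,\eta\in C_b(\mathbb R_+;X)$.

### Step 4. Return to $a$ and $b$

Set $a=e^{q-\eta}-1$ and $b=e^{\gamma q}-1$. By the chain rule, (1) holds. By (6), $a$ and $b$ belong to $C_b(\mathbb R_+;X)$ and are $O(\varepsilon)$ in $\widetilde L^\infty X$. Finally, $\nabla(b-\gamma q)=\gamma b\nabla q$ and $\|f\|_Y\lesssim\|\nabla f\|_{s-1}$, so (7) gives

$$\|b\|_Y\lesssim(1+\|b\|_X)\|q\|_Y.$$

Together with (13), this proves (2). ∎

## 4. Uniqueness

By the embeddings of §2 and the equations, a solution in the class (3) has these properties on $[0,T]$:

- $\rho$, $1/\rho$ and $P$ are bounded and continuous;
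- $u\in L^2L^\infty$, $\nabla u\in L^1C_0$ and $\nabla^2u\in L^1L^n$;
- each $f\in\{a,b,u\}$ satisfies $f\in W^{1,1}(0,T;L^n)$ and $\nabla f\in L^2L^n$.

We use nothing else about Besov spaces.

### Step 1. Lagrangian form

Let $\Phi$ be the flow of $u$, so that $\partial_t\Phi=u(t,\Phi)$ and $\Phi(0,y)=y$. Each $\Phi(t,\cdot)$ is a bi-Lipschitz $C^1$ diffeomorphism at bounded distance from the identity. Put

$$v=\partial_t\Phi=u\circ\Phi,\qquad M=\nabla\Phi,\qquad J=\det M=\exp\int_0^t(\operatorname{div}u)\circ\Phi.$$

Then $\partial_tM=\nabla v=(\nabla u\circ\Phi)M$.

For $f\in\{a,b,u\}$ we have $\partial_t(f\circ\Phi)=(D_tf)\circ\Phi$ in $L^1L^n$. Indeed, this holds after mollifying $f$ in $x$, and the properties above allow passage to the limit. The first two equations of (1) therefore integrate to

$$\rho\circ\Phi=\rho_0J^{-1},\qquad P\circ\Phi=P_0J^{-\gamma}.\tag{14}$$

Let $\zeta$ be a $C^1$ vector field such that $\zeta$ and $\nabla\zeta$ decay exponentially. Test $\rho D_tu=\mathcal Au-\nabla P$ with $\zeta\circ\Phi^{-1}$ and change variables. At almost every time, for all such $\zeta$,

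$$\int\rho_0\,\partial_tv\cdot\zeta+\int\big(\mathbb A(M)\nabla v-P_0J^{1-\gamma}M^{-T}\big):\nabla\zeta=0.\tag{15}$$

Here $\mathbb A(M)$ is the linear map on matrices defined by

$$\mathbb A(M)Q:Q'=\det M\,\Big(\mu\,QM^{-1}:Q'M^{-1}+\mu'\operatorname{tr}(QM^{-1})\operatorname{tr}(Q'M^{-1})\Big).$$

It is symmetric, it depends smoothly on the invertible matrix $M$, and $\mathbb A(I)Q:Q\ge\mu|Q|^2$.

### Step 2. The identity

Take two solutions with the same data. It suffices to show that they agree on some interval $[0,t_0]$, since by continuity we can restart from the last time up to which they agree. Put

$$g=1+\|\nabla u^1\|_{L^\infty}+\|\nabla u^2\|_{L^\infty},\qquad\delta=\int_0^{t_0}g\ \ge t_0.$$

Choose $t_0$ so small that $\delta\le1$ and $|M^i-I|\le\frac12$ on $[0,t_0]$. Then $|\nabla v^i|\lesssim g$.

Let $Z=\Phi^1-\Phi^2$ and $\mathbb A=\mathbb A(M^1)$, and let a dot denote the time derivative. Note that $Z(0)=\dot Z(0)=0$. Subtracting the two identities (15) and using the mean value theorem in $M$ gives

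$$
\int\rho_0\ddot Z\cdot\zeta+\int(\mathbb A\nabla\dot Z+S):\nabla\zeta=0,\qquad |S|\lesssim g|\nabla Z|,\qquad|\dot{\mathbb A}|\lesssim g.\tag{16}
$$

Since $Z$ is not known to be in $L^2$, we use the weight $\omega(y)=e^{-\sqrt{1+|y|^2}}$, which satisfies $|\nabla\omega|\le\omega$. Write $\|f\|_\omega^2=\int\omega|f|^2$. The quantities

$$H=\sup_{[0,t_0]}\|\nabla Z\|_\omega,\qquad W^2=\int_0^{t_0}\|\dot Z\|_\omega^2$$

are finite.

Fix $t\le t_0$. At time $\tau\in(0,t)$, take $\zeta=\omega\phi(\tau)$ in (16), where

$$\phi(\tau)=Z(t)-Z(\tau).$$

Thus $\dot\phi=-\dot Z$, $\phi(t)=0$ and $\phi(0)=Z(t)$. We have $\nabla\zeta=\omega\nabla\phi+\phi\otimes\nabla\omega$ and, by the symmetry of $\mathbb A$,

$$\mathbb A\nabla\dot Z:\nabla\phi=-\tfrac12\partial_\tau(\mathbb A\nabla\phi:\nabla\phi)+\tfrac12\dot{\mathbb A}\nabla\phi:\nabla\phi.$$

Integrate (16) over $(0,t)$. In the terms $\omega\rho_0\ddot Z\cdot\phi$ and $\mathbb A\nabla\dot Z:(\phi\otimes\nabla\omega)$, integrate by parts in time; their boundary terms vanish. We obtain

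$$
\begin{aligned}
&\int_0^t\!\!\int\omega\rho_0|\dot Z|^2+\frac12\int\omega\,\mathbb A(I)\nabla Z(t):\nabla Z(t)\\
&\quad=\int_0^t\!\!\int\Big(\dot{\mathbb A}\nabla Z:(\phi\otimes\nabla\omega)-\mathbb A\nabla Z:(\dot Z\otimes\nabla\omega)-\tfrac\omega2\dot{\mathbb A}\nabla\phi:\nabla\phi-S:\nabla(\omega\phi)\Big).
\end{aligned}
$$

Now $\|\nabla\phi\|_\omega\le2H$ and $\|\phi\|_\omega\le\int_0^{t_0}\|\dot Z\|_\omega\le\sqrt\delta\,W$. By the bounds in (16), the right side is at most $C(\delta H^2+\sqrt\delta\,HW)$, with $C$ independent of $t_0$.

Both terms on the left are nonnegative, so we may take the supremum over $t\le t_0$ in each:

$$(\inf\rho_0)\,W^2+\frac\mu2H^2\le C\sqrt\delta\,(H^2+W^2).$$

Since $\delta\to0$ as $t_0\to0$, this forces $W=0$ for small $t_0$. Hence $\Phi^1=\Phi^2$ and $u^1=u^2$ on $[0,t_0]$. By (14), the densities and pressures agree as well. This completes the proof of the theorem. ∎
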